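\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumpA}{Assumption 1A}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathbb B}
\newcommand{\ii}{\mathrm i}
\newcommand{\pto}{\to_p}
\newcommand{\dto}{\to_d}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Variance-ratio inference for fractionally cointegrated curve time series over the whole range of memory parameters}
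\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variance-ratio test of Seo and Shang determines the dimension of the dominant subspace of a curve time series when two memory parameters lie on opposite sides of $1/2$. We find the exact range in which their statistic works, and construct a multiscale variance ratio that works for all real memory parameters. It applies to each of several memory levels, has a $\chi^2_2$ null limit, and needs only two moments. No eigenvalue gap, upper bound on the dimension, or lower bound on the memory gap is required. The test detects memory gaps of larger order than $1/\log T$, and this order is optimal under our assumptions.

\medskip\noindent\textbf{Keywords:} fractional cointegration, functional data, long memory, variance ratio, wavelets.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sintro}

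Curve-valued time series such as yield curves and age-specific mortality rates are often highly persistent, and their persistence depends on the direction in which they are examined. The directions of longest memory form the dominant subspace. Its dimension is the functional counterpart of the number of common trends.

Li, Robinson and Shang \cite{LRS20,LRS23} study stationary and nonstationary curves with long memory, and estimate this dimension by eigenvalue ratios. For I(1) curves, tests on the dimension are developed in \cite{CKP,NSS23,NSS}. The last two papers use variance ratios, which go back to \cite{Breitung} and, for fractional vector series, to \cite{Nielsen}. The article \cite{SS25} considers curves with several memory levels and tests whether the highest level is an integer.

The closest work to ours is that of Seo and Shang \cite{SS}. Their main result, Proposition 4.2, gives the limit theory of a variance-ratio test for the dimension $q_N$ of a dominant component of order $d_N$, the remainder having order $d_S$. It assumes
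\[
0\le d_S<1/2<d_N<3/2,
\]
a linear process with more than $\max\{4,2/(2d_N-1)\}$ moments, a finite number $K>q_N$ of principal components, and a nonzero, separated $(K-q_N)$-th eigenvalue of the stationary covariance. Its limit depends on $d_N$. They leave open nonstationary cointegration ($1/2\le d_S<d_N$), cointegration among stationary long-memory curves ($d_S<d_N<1/2$), and further reductions of memory; see their Section 6 and Remark 3.4. They also observe that their test does not apply to the stationary long-memory subspace.

For vector series, \cite{RY,NS} select the cointegrating rank from local spectral estimates, and \cite{ZRY} use eigenanalysis. Parametric methods are given in \cite{LV,JN19}. Chen and Hurvich \cite{CH} estimate several cointegrating subspaces of a Gaussian series. They give a conservative test of no cointegration, and identify the dimensions given a lower bound on the memory gaps. Eigenvalues are also used to separate memory levels in the wavelet domain \cite{AD} and in large panels \cite{AHT}. To our knowledge, none of this work gives a nonparametric dimension test for curves that is asymptotically exact and consistent at all memory parameters.

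We provide such a test. Our results are as follows.
\begin{enumerate}[(i)]
\item The statistic of \cite{SS} works exactly when $d_S\le 1/2<d_N$. In that range it needs only two moments, and neither linearity nor any eigenvalue condition (Proposition~\ref{pold}).
\item A multiscale variance ratio works for \emph{every} pair $d_S<d_N$, and for every level of a series with several memory levels (Proposition~\ref{pmain}, the main result). Its limit is an inverse Wishart law free of all memory parameters. The number $K$ is arbitrary, and the dimension under test may be infinite. This settles the testing problem in each of the open cases above.
\item The test remains consistent for a shrinking gap $b_T=d_N-d_S$ if $b_T\log T\to\infty$. No valid test improves this order, and none is consistent if the separation of the components is given no rate at all (Propositions~\ref{pdrift} and~\ref{plower}).
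\end{enumerate}

Section~\ref{sprelim} fixes notation, and Section~\ref{smodel} describes the model. Section~\ref{sstat} presents the statistics and their properties, and Section~\ref{sconc} concludes. All proofs are in Appendix~\ref{sapp}.

\section{Preliminaries}\label{sprelim}

Let $\HH$ be an infinite-dimensional separable real Hilbert space, such as $L^2[0,1]$. Series confined to a finite-dimensional subspace are allowed. We write $x\otimes y=\langle x,\cdot\rangle y$. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\lambda_i(\cdot)$ is the $i$-th largest eigenvalue. Convergence of operators refers to $\|\cdot\|$, and all projections are orthogonal. The abbreviation ``w.p.a.1'' means with probability approaching one as $T\to\infty$.

Our notion of short memory is a martingale approximation in the sense of Gordin \cite{Gordin}.

\begin{definition}[Short-range dependence]\label{dsrd}
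An $\HH$-valued sequence $X_t$ is short-range dependent (SRD) if there is a sequence $e_t$ such that $(X_t,e_t)_{t\in\mathbb Z}$ is strictly stationary, ergodic, centered and square integrable, and
\[
\E[e_t\mid\mathcal F_{t-1}]=0,\qquad \E\Big\|\sum_{t=1}^N(X_t-e_t)\Big\|^2=o(N),
\]
where $\mathcal F_t=\sigma(X_s,e_s:s\le t)$. Its long-run covariance is $\Sigma=\E[e_t\otimes e_t]$.
\end{definition}

For example, let $X_t=\sum_{j\ge0}\psi_j\varepsilon_{t-j}$, where $\varepsilon_t$ is i.i.d., centered and square integrable, and $\Psi=\sum_j\psi_j$ converges in norm. If
\begin{equation}\label{elin}
\sum_j j\|\psi_j\|^2<\infty\qquad\text{or}\qquad\sum_j\|\psi_j\|<\infty,
\end{equation}
then $X_t$ is SRD with $e_t=\Psi\varepsilon_t$ (Lemma~\ref{lbasic}). The first condition is the one in \cite{SS}.

\begin{definition}[Fractional integration]
Let $(1-z)^{-d}=\sum_{s\ge0}\pi_s(d)z^s$, with $\pi_s(d)=0$ for $s<0$. Put
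\[
\Delta_+^{-d}X_t=\sum_{s=0}^{t-1}\pi_s(d)X_{t-s}\quad(d\in\mathbb R),\qquad
\Delta^{-d}X_t=\sum_{s=0}^{\infty}\pi_s(d)X_{t-s}\quad(d<1/2).
\]
The symbol $\Delta_*^{-d}$ stands for either operator when $d<1/2$, and for $\Delta_+^{-d}$ otherwise.
\end{definition}

\begin{definition}[Variance ratios]\label{dvr}
Let $A,B$ be nonnegative compact operators. Let $(\mu_i,v_i)$ be the eigenpairs of $A$ in decreasing order, with ties resolved by any measurable rule. Define $G:\HH\to\mathbb R^K$ by $(Gx)_i=\mu_i^{-1/2}\langle x,v_i\rangle$ if $\mu_i>0$, and $(Gx)_i=0$ otherwise. The $K$ variance ratios of $(A,B)$ are
\[
\nu_j=1/\lambda_j(GBG^*)\in(0,\infty],\qquad j=1,\dots,K .
\]
\end{definition}

When $\mu_K>0$, these are the generalized eigenvalues of $A$ relative to $B$ on the span of $v_1,\dots,v_K$, as used in \cite{SS}.

\section{Fractionally cointegrated functional time series}\label{smodel}

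We observe $Z_1,\dots,Z_T$ from the following model.

\begin{assumption}\label{a1}
There are an integer $m\ge1$, mutually orthogonal projections $P_1,\dots,P_{m+1}$ with sum $I$, real numbers $d_1>\dots>d_m\ge d_{m+1}$, and an SRD sequence $X_t$ such that:
\begin{enumerate}[(a)]
\item $Z_t=\mu+\sum_{k=1}^{m+1}\Delta_*^{-d_k}P_kX_t$ for $t\ge1$, where $\mu$ may be random.
\item For $k\le m$, the operator $P_k\Sigma P_k$ is injective on $\HH_k=\ran P_k$. The dimension $q_k=\dim\HH_k$ is at least one, and is finite if $k<m$.
\item $d_{m+1}<d_m$.
\end{enumerate}
\end{assumption}

Condition (b) says that every direction in $\HH_k$ has order exactly $d_k$. The last dimension $q_m$ may be infinite. The remainder $P_{m+1}X_t$ may vanish, have finite rank, or contain further memory levels. Different levels may be perfectly correlated.

When $m=1$ we use the notation of \cite{SS}:
\[
P=P_1,\quad \HH_N=\HH_1,\quad q_N=q_1,\quad d_N=d_1,\quad d_S=d_2 .
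\]
Their basic model is a special case, with the initial value absorbed in $\mu$. Their decomposition into nonstationary, long-memory and short-memory parts has $m=2$ and $d_3=0$.

Our statistic will involve weights $\kappa_j>0$ satisfying
\begin{equation}\label{eweights}
\sum_{j\ge1}\kappa_j=\infty,\qquad \sum_{j\ge1}\kappa_j\theta^j<\infty\quad\text{for every }\theta\in(0,1).
\end{equation}
The default choice is $\kappa_j=1$. With these weights we can also treat a remainder that is separated from level $m$ by less than any power.

\begin{assumpA}
Assumption~\ref{a1} holds with (c) replaced by $d_{m+1}=d_m$ and $\sum_j\kappa_j\varrho_j<\infty$, where
\[
\varrho_j=\sup_{N\ge2^{j-2}}N^{-1}\E\Big\|\sum_{t=1}^NP_{m+1}X_t\Big\|^2 .
\]
\end{assumpA}

\begin{remark}\label{rrate}
Any prescribed rate can be accommodated. If $\varrho_j=O(r_j)$ with $r_j\to0$, choose $j_1<j_2<\cdots$ with $r_{j_i}\le2^{-i}$. Set $\kappa_j=1$ at these indices and $\kappa_j=2^{-j}$ elsewhere. Proposition~\ref{plower}(ii) shows that some rate must be prescribed.
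\end{remark}

\section{Statistical methods}\label{sstat}

\subsection{The range of the existing variance-ratio test}

Fix $\alpha>0$, and put $\bar Z_t=Z_t-T^{-1}\sum_{s=1}^TZ_s$ and $\tilde Z_t=\Delta_+^{-\alpha}\bar Z_t$. The test of \cite{SS} uses the variance ratios of
\[
A_T=\sum_{t=1}^T\bar Z_t\otimes\bar Z_t,\qquad B_T=\sum_{t=1}^T\tilde Z_t\otimes\tilde Z_t .
\]
Let $W$ be a standard Brownian motion in $\mathbb R^{q_N}$, let $\BB_d(u)=\Gamma(d)^{-1}\int_0^u(u-s)^{d-1}dW(s)$, and set
\[
\bar\BB(u)=\BB_{d_N}(u)-\int_0^1\BB_{d_N},\qquad
\tilde\BB(u)=\BB_{d_N+\alpha}(u)-\frac{u^\alpha}{\Gamma(1+\alpha)}\int_0^1\BB_{d_N}.
\]

\begin{proposition}\label{pold}
Let Assumption~\ref{a1} hold with $m=1$ and $q_N\le K<\infty$. Let $\hat\nu_1\le\dots\le\hat\nu_K$ be the variance ratios of $(A_T,B_T)$.
\begin{enumerate}[(i)]
\item If $d_S\le1/2<d_N$, then $T^{2\alpha}(\hat\nu_1,\dots,\hat\nu_{q_N})$ converges in distribution to the increasingly ordered eigenvalues of
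\[
\Big(\int_0^1\tilde\BB\tilde\BB'\Big)^{-1}\int_0^1\bar\BB\bar\BB',
\]
and $T^{2\alpha}\hat\nu_j\pto\infty$ for $q_N<j\le K$.
\item For every other pair $d_S<d_N$ there is a Gaussian example, with $q_N=1$ and $K=2$, in which $T^{2\alpha}\hat\nu_1\pto\infty$ or $T^{2\alpha}\hat\nu_2=O_p(1)$.
\end{enumerate}
\end{proposition}

\begin{remark}
In \cite{SS} the last integral in $\tilde\BB$ is printed as $\int_0^1\BB_{d_N+\alpha}$. That term comes from the sample mean of $Z_t$, so its order should be $d_N$. As a check, $\tilde Z_T=0$ when $\alpha=1$, which forces $\tilde\BB(1)=0$.
\end{remark}

\begin{remark}
For $d_N<1$, the fractional invariance principle in the Skorokhod topology requires more than two moments \cite{JN12}. Variance ratios need only weak convergence in $L^2[0,1]$. The use of this weaker topology for integral functionals is classical \cite{CK}.
\end{remark}

\subsection{A multiscale variance-ratio test}\label{smulti}

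The obstruction at $1/2$ has a simple informal explanation. In a direction of order $d$, fluctuations at time scale $2^j$ contribute about $2^{j(2d-1)}$ to the sample variance. The existing test needs the sum over $j$ to diverge on $\HH_N$, so that short-run dynamics are forgotten. It also needs the coarsest scales to be negligible on $\HH_N^\perp$. We shall reweight the scales so that the dominant component contributes $\kappa_j$ at scale $2^j$. A component whose order is lower by $b$ then contributes $\kappa_j4^{-jb}$. By \eqref{eweights}, both requirements hold for every $b>0$.

Fix a $C^\infty$ function $\gamma$ that is positive on $(1,3)$ and zero elsewhere. For $j\ge1$ define
\[
\gamma_j(\lambda)=2^{j/2}\gamma\big(2^j|\sin(\lambda/2)|\big),\qquad
g_{j,s}=\frac1{2\pi}\int_{-\pi}^{\pi}\gamma_j(\lambda)e^{\ii s\lambda}d\lambda .
\]
Fix any $0<a_1<a_2<a_3<1$. Put $J_i=\lfloor a_i\log_2T\rfloor$, $J=J_2$ and $\ell=\lfloor T/\log T\rfloor$. Let $\av$ denote the average over $t\in\mathcal T=\{t:\ell<t\le T/2-\ell\}$. The filtered curves and their sample covariances are
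\[
W_{j,t}=\sum_{|s|\le\ell}g_{j,s}(Z_{t-s}-Z_t),\qquad V_j=\av\,W_{j,t}\otimes W_{j,t}.
\]

To examine level $k$, we first remove the $r=q_1+\dots+q_{k-1}$ directions of longer memory. Let $\hat\Pi_r$ be the projection onto the first $r$ eigenvectors of $V_{J_3}$, and put
\[
\hat W_{j,t}=(I-\hat\Pi_r)W_{j,t},\qquad \hat V_j=\av\,\hat W_{j,t}\otimes\hat W_{j,t}.
\]
For the dominant subspace, $r=0$ and nothing is removed. Define
\begin{equation}\label{estat}
\hat d=\frac{\log_2\|\hat V_{J}\|-\log_2\|\hat V_{J_1}\|}{2(J-J_1)},\qquad
\hat A=\frac1{L_T}\sum_{j=1}^J\kappa_j4^{-j\hat d}\,\hat V_j,\qquad L_T=\sum_{j=1}^J\kappa_j ,
\end{equation}
with $\hat d=0$ if either norm vanishes. Finally, with $t_i=\lfloor T/2+iT/(2n+2)\rfloor$, define
\[
\hat B_n=\frac{4^{-J\hat d}}n\sum_{i=1}^n\hat W_{J,t_i}\otimes\hat W_{J,t_i}\quad(n<\infty),\qquad
\hat B_\infty=4^{-J\hat d}\,\hat V_J .
\]
None of the choices of $\gamma$, $a_i$ and $\kappa_j$ depends on the memory parameters.

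We now state the main result. Below, $\mathcal W_{q,n}=\sum_{i=1}^nz_iz_i'$, where the $z_i$ are independent $N(0,I_q)$ vectors.

\begin{proposition}\label{pmain}
Let Assumption~\ref{a1} or 1A hold. Fix $k\le m$, any integer $K\ge1$, and $n\in\{K,K+1,\dots,\infty\}$. Let $\hat\nu_1\le\dots\le\hat\nu_K$ be the variance ratios of $(\hat A,\hat B_n)$, and put $q=\min\{K,q_k\}$. Then:
\begin{enumerate}[(i)]
\item $(\hat d-d_k)\log T\pto0$.
\item If $n<\infty$, then $(\hat\nu_1,\dots,\hat\nu_q)$ converges in distribution to the increasingly ordered eigenvalues of $n\mathcal W_{q,n}^{-1}$. If $n=\infty$, then $\hat\nu_j\pto1$ for $j\le q$.
\item $\hat\nu_j\pto\infty$ for $q<j\le K$.
\end{enumerate}
\end{proposition}

Since $K<q_k$ is allowed, we can test the composite hypothesis
\[
H_0:q_k\ge K\qquad\text{against}\qquad H_1:q_k<K .
\]
The choice $n=K+1$ gives critical values in closed form.

\begin{corollary}\label{ctest}
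In Proposition~\ref{pmain} take $n=K+1$, and let $\Lambda_K=K(K+1)/\hat\nu_K$. Then $\Lambda_K\dto\chi_2^2$ whenever $K\le q_k\le\infty$, and $\Lambda_K\pto0$ whenever $q_k<K$. Hence, for $\eta\in(0,1)$, the test that rejects if $\Lambda_K<-2\log(1-\eta)$ has limiting rejection probability $\eta$ at every point of $H_0$, and one at every point of $H_1$.
\end{corollary}

The choice $n=\infty$ gives an estimator that needs neither an upper bound nor a penalty sequence. Successively for $k=1,2,\dots$, take $r=\hat q_1+\dots+\hat q_{k-1}$. Let $\hat q_k$ be the smallest $K\ge1$ for which the largest of the $K+1$ variance ratios of $(\hat A,\hat B_\infty)$ exceeds $2$.

\begin{corollary}\label{cest}
Under Assumption~\ref{a1}, $\hat q_k\pto q_k$ for every $k\le m$, including the case $q_m=\infty$. Proposition~\ref{pmain} and Corollary~\ref{ctest} therefore remain true when $r$ is estimated. If $q_k<\infty$, then
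\[
\big\|\hat\Pi_{\hat q_1+\dots+\hat q_k}-(P_1+\dots+P_k)\big\|=O_p\big(T^{-a_3(d_k-d_{k+1})}\big).
\]
\end{corollary}

When the dominant component is nonstationary, one may also keep the operator $B_T$ of \cite{SS} and change only $A_T$. Put $\beta(d)=(2\pi)^{-1}\int_{\mathbb R}\gamma(|x|/2)^2|x|^{-2d}dx$.

\begin{corollary}\label{cold}
Let Assumption~\ref{a1} hold with $m=1$, $q_N\le K<\infty$, $d_N>1/2$ and any $d_S<d_N$. The first $q_N$ variance ratios of $(\hat A,\ \beta(\hat d)T^{-2\hat d-2\alpha}B_T)$ converge in distribution to the increasingly ordered eigenvalues of $(\int_0^1\tilde\BB\tilde\BB')^{-1}$. The others diverge in probability.
\end{corollary}

\begin{remark}
Several ingredients are borrowed. Wavelet filters are a standard means of making fractional series stationary \cite{MRT}. Separating memory levels by low-frequency eigenanalysis is due to \cite{CH}; see also \cite{AD}. For Gaussian vector series, \cite{CH} obtain a subspace rate without the factor $a_3$. Inference from a fixed number of low-frequency averages appears in \cite{Bierens,MW}. The new ingredient is $\hat A$. It estimates the long-run covariance of level $k$, up to a factor that cancels in the ratio. Yet it stays of order at least $1/L_T$ in every direction of lower memory in which the data vary.
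\end{remark}

\subsection{Small memory gaps}

We next let the gap shrink with the sample size.

\begin{proposition}\label{pdrift}
Let $\kappa_j=1$. Let Assumption~\ref{a1} hold with $m=1$ and truncated operators, with $X_t$, $P$ and $d_N$ fixed, and with $d_S=d_N-b_T$. Suppose that $b_T\to0$, $b_T\log T\to\infty$ and $K\le q_N+\rank\,(I-P)\Sigma(I-P)$. Then all conclusions of Proposition~\ref{pmain} and Corollary~\ref{ctest} hold.
\end{proposition}

The order $1/\log T$ cannot be improved, even for Gaussian series with known $d_N$. Let $\mathcal A$ be the Banach space of real power series $\psi(z)=\sum_j\psi_jz^j$ with finite norm
\[
\|\psi\|_{\mathcal A}=\sum_j|\psi_j|+\Big(\sum_jj\psi_j^2\Big)^{1/2}.
\]
Its elements satisfy both conditions in \eqref{elin}. Fix $d\in\mathbb R$, $K\ge2$, orthonormal $u_1,\dots,u_K\in\HH$ and independent standard normal variables $\epsilon_{i,t}$. Let $\E_{\psi,b}$ denote expectation when
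\[
Z_t=\sum_{i<K}(\Delta_+^{-d}\epsilon_{i,t})\,u_i+(\Delta_+^{-(d-b)}x_t)\,u_K,\qquad x_t=\sum_{j\ge0}\psi_j\epsilon_{K,t-j}.
\]
If $b=0$ and $\psi(1)\ne0$, then $q_N=K$. If $b>0$, then $q_N=K-1$ and the gap is $b$. If $b=0$ and $\psi(1)=0$, then $q_N=K-1$ and $\varrho_j\to0$, so Assumption 1A holds for some weights.

\begin{proposition}\label{plower}
Let $\phi_T(Z_1,\dots,Z_T)\in[0,1]$ be tests such that $\limsup_T\E_{\psi,0}\phi_T\le\eta$ for every $\psi\in\mathcal A$ with $\psi(1)\ne0$.
\begin{enumerate}[(i)]
\item For all $\psi$ in a dense $G_\delta$ subset of $\mathcal A$, we have $\psi(1)\neq0$ and
\[
\lim_{c\downarrow0}\ \limsup_{T\to\infty}\ \sup_{0<b\le c/\log T}\E_{\psi,b}\phi_T\le\eta .
\]
\item There is a nonzero $\psi\in\mathcal A$ with $\psi(1)=0$ and $\liminf_T\E_{\psi,0}\phi_T\le\eta$.
\end{enumerate}
\end{proposition}

\begin{remark}
Only pointwise control of the level is assumed in Proposition~\ref{plower}. Part (i) shows that using just $n$ filtered curves in $\hat B_n$ costs nothing in the order of the detectable gap. The proof is a category argument in the tradition of \cite{LS}. For related limits on estimation at frequency zero, see \cite{Potscher,Soulier}.
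\end{remark}

\section{Conclusion}\label{sconc}

The threshold $1/2$ in the existing theory comes from the way the sample covariance weights different time scales. After reweighting, a single limit theorem covers all real memory parameters, truncated and untruncated fractional integration, and every memory level. Some rate of separation between levels is necessary, and the test attains the optimal order for a shrinking gap.

Our limit theorems are pointwise in the short-run dynamics and keep $K$ fixed. The levels above the one under test must be finite-dimensional. Optimality refers to the present class of short-run dynamics; quantitative smoothness assumptions would change the problem. We make no finite-sample claims. With $\kappa_j=1$, each fine scale has weight of order $1/\log T$ in $\hat A$, so convergence may be slow. Increasing weights such as $\kappa_j=e^{\sqrt j}$ are covered by Proposition~\ref{pmain} and deserve numerical study.

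\appendix
\section{Mathematical Appendix}\label{sapp}

The letters $C$ and $c$ denote positive constants that may change from line to line. We use the $L^1$ ergodic theorem in separable Hilbert spaces. We also use the following martingale central limit theorem \cite[Corollary 3.1 and the remarks following it]{HH}. If a square-integrable martingale difference array satisfies the Lindeberg condition, and its summed conditional variances converge in probability to a constant $s^2$, then its row sums converge in distribution to $N(0,s^2)$.

If $X_t$ is SRD and $Q$ is a projection, then $QX_t$ is SRD with long-run covariance $Q\Sigma Q$. Also, $X_t-e_t$ is SRD with long-run covariance zero. Let $\sigma$ be the measure on $[-\pi,\pi]$ with $\E\langle X_t,X_0\rangle=\int e^{\ii t\lambda}d\sigma$. Since $|\sum_{t=1}^Ne^{\ii t\lambda}|\ge2N/\pi$ for $|\lambda|\le\pi/N$,
\begin{equation}\label{efejer}
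\sigma([-\pi/N,\pi/N])\le\frac{\pi^2}{4N^2}\,\E\Big\|\sum_{t=1}^NX_t\Big\|^2=\frac{\pi^2}{4N}\{\tr\Sigma+o(1)\}.
\end{equation}
In particular, $\sigma(\{0\})=0$. For $d>0$ the sequence $\pi_s(d)\sim s^{d-1}/\Gamma(d)$ is monotone. Summation by parts, applied to the terms with $s>1/|\lambda|$, gives
\begin{equation}\label{epartial}
\max_{t\le T}\Big|\sum_{s<t}\pi_s(d)e^{-\ii s\lambda}\Big|\le CT^d(1+T|\lambda|)^{-\min\{d,1\}}.
\end{equation}

\begin{lemma}\label{lbasic}
\begin{enumerate}[(i)]
\item The linear processes satisfying \eqref{elin} are SRD.
\item If $X_t$ is SRD and $d<1/2$, the series $\Delta^{-d}X_t$ converges in mean square.
\item If $X_t$ is SRD and $d>1/2$, then $\limsup_TT^{1-2d}\max_{t\le T}\E\|\Delta_+^{-d}X_t\|^2\le C\tr\Sigma$, where $C$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\Psi_s=\sum_{j\le s}\psi_j$,
\[
\E\Big\|\sum_{t=1}^N(X_t-\Psi\varepsilon_t)\Big\|^2\le C\sum_{0\le s<N}\|\Psi_s-\Psi\|^2+C\sum_{s\ge0}\|\Psi_{s+N}-\Psi_s\|^2 .
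\]
The terms with $s<N$ sum to $o(N)$. The sum of the others is at most $CN^2\sum_{j>N}\|\psi_j\|^2$, and also at most $CN(\sum_{j>N}\|\psi_j\|)^2$. Under \eqref{elin}, one of these bounds is $o(N)$.

(ii) For $d\le0$ the coefficients are absolutely summable. For $0<d<1/2$ the partial transfer functions converge at every $\lambda\ne0$, and are bounded by $C|\lambda|^{-d}$ by \eqref{epartial}. This bound lies in $L^2(\sigma)$ by \eqref{efejer}.

(iii) By \eqref{epartial}, the quantity is at most $C\int T(1+T|\lambda|)^{-h}d\sigma$ with $h=2\min\{d,1\}>1$. The integral outside any fixed neighborhood of zero tends to zero. Given $\epsilon>0$, \eqref{efejer} yields $\sigma([-\omega,\omega])\le(\tr\Sigma+\epsilon)\omega$ for small $\omega$. Summing over $|\lambda|\le1/T$ and the dyadic shells around it bounds the rest by $C(\tr\Sigma+\epsilon)$.
\end{proof}

Let $a^d_{j,s}$ be the Fourier coefficients, defined as for $g_{j,s}$, of
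\[
\varphi_j^d(\lambda)=\gamma_j(\lambda)\{2^j(1-e^{-\ii\lambda})\}^{-d}.
\]
They are real, and $a^0_{j,s}=g_{j,s}$. Put
\[
U^d_{j,t}=\sum_{s\in\mathbb Z}a^d_{j,s}X_{t-s},\qquad
\beta(d,d')=\frac1{2\pi}\int_{\mathbb R}\gamma(|x|/2)^2(\ii x)^{-d}\,\overline{(\ii x)^{-d'}}\,dx .
\]
The function $\beta$ is real and continuous, and $\beta(d,d)=\beta(d)>0$. In the next two lemmas $X_t$ is SRD. Lemma~\ref{lfilter} and Lemma~\ref{llimit}(i) hold uniformly for $d,d'$ in compact sets, subject to $d<1/2$ where the untruncated operator is used.

\begin{lemma}\label{lfilter}
Let $h$ be any positive integer.
\begin{enumerate}[(i)]
\item We have $|a^d_{j,s}|\le C_h2^{-j/2}(1+2^{-j}|s|)^{-h}$ and $\sum_s(a^d_{j,s}-a^d_{j,s-1})^2\le C4^{-j}$. Moreover, $\sum_sa^d_{j,s}a^{d'}_{j,s}\to\beta(d,d')$ as $j\to\infty$.
\item We have $\E\|U^d_{j,t}\|^2\le C\sup_{N\ge2^{j-2}}N^{-1}\E\|\sum_{s=1}^NX_s\|^2$, and $\E[U^d_{j,t}\otimes U^d_{j,t}]\to\beta(d)\Sigma$ as $j\to\infty$. If $\langle U^d_{j,t},v\rangle=0$ a.s.\ for every $j$, then $\langle X_t,v\rangle=0$ a.s.
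\item If $Z_t=\Delta_*^{-d}X_t$, then $\E\|2^{-jd}W_{j,t}-U^d_{j,t}\|^2=O(T^{-h})$, uniformly in $j\le J_3$ and $\ell<t\le T-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\varphi_j^d$ is smooth and periodic. On $[-\pi,\pi]$ it is supported in $|\lambda|\le3\pi2^{-j}$, and its $h$-th derivative is $O(2^{j/2+jh})$. Integration by parts gives the first bound, and Parseval's identity gives the second. The limit follows from Parseval's identity and the bounded convergence $2^{-j/2}\varphi_j^d(2^{-j}x)\to\gamma(|x|/2)(\ii x)^{-d}$ on $|x|\le3\pi$.

(ii) Apply \eqref{efejer} with $N=\lceil2^{j-2}\rceil$ to $\E\|U^d_{j,t}\|^2=\int|\varphi_j^d|^2d\sigma$. The same bound for $X_t-e_t$ gives
\begin{equation}\label{emart}
\E\Big\|U^d_{j,t}-\sum_sa^d_{j,s}e_{t-s}\Big\|^2\to0\qquad(j\to\infty),
\end{equation}
and the covariance limit follows from (i). Every nonzero $\lambda\in[-\pi,\pi]$ has $\gamma_j(\lambda)>0$ for some $j$. Under the last hypothesis, the spectral measure of $\langle X_t,v\rangle$ is therefore concentrated at zero, where it has no atom.

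(iii) For the untruncated operator, $\sum_{s\in\mathbb Z}g_{j,s}Z_{t-s}=2^{jd}U^d_{j,t}$, since the transfer functions agree. For the truncated operator, set $Z_s=0$ for $s\le0$. Expanding $(1-\theta e^{-\ii\lambda})^{-d}$ and letting $\theta\uparrow1$ shows that $\sum_u\pi_u(d)g_{j,s-u}=2^{jd}a^d_{j,s}$. Hence
\[
\sum_{s\in\mathbb Z}g_{j,s}Z_{t-s}=2^{jd}\sum_{s<t}a^d_{j,s}X_{t-s}.
\]
Also, $\sum_sg_{j,s}=\gamma_j(0)=0$. In both cases the difference in (iii) thus involves only coefficients $g_{j,s}$ and $a^d_{j,s}$ with $|s|>\ell$. Now $\E\|Z_s\|^2$ grows at most polynomially in $|s|$, and $\ell/2^j\ge T^c$ for large $T$. The claim follows from (i) with a sufficiently large exponent.
\end{proof}

\begin{lemma}\label{llimit}
\begin{enumerate}[(i)]
\item $\displaystyle\lim_{j_0\to\infty}\limsup_{T\to\infty}\max_{j_0\le j\le J_3}\E\big\|\av U^d_{j,t}\otimes U^{d'}_{j,t}-\beta(d,d')\Sigma\big\|_2=0$.
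\item Let $H_T:\HH\to\mathbb R^K$ be $\mathcal F_{\lfloor T/2\rfloor}$-measurable. Suppose that $\|H_T\|\le C$ w.p.a.1 and $\beta(d)H_T\Sigma H_T^*\pto\Xi$, a nonrandom matrix. Then $H_TU^d_{J,t_1},\dots,H_TU^d_{J,t_n}$ converge jointly in distribution to independent $N(0,\Xi)$ vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $a_s=a^d_{j,s}$ and $a'_s=a^{d'}_{j,s}$. By \eqref{emart} and the Cauchy--Schwarz inequality we may replace $X_t$ by $e_t$. Next replace $e_t$ by the martingale difference
\[
e_t'=e_t1\{\|e_t\|\le x\}-\E[e_t1\{\|e_t\|\le x\}\mid\mathcal F_{t-1}].
\]
This changes each filtered variable by at most $C\E\|e_t-e_t'\|^2$ in mean square. That amount, and the change in $\Sigma$, tend to zero as $x\to\infty$. We may therefore assume that $X_t=e_t$ is bounded.

The average then equals $\sum_{s,u}w_{su}e_s\otimes e_u$, where $w_{su}=\av\,a_{t-s}a'_{t-u}$. The matrix $(a_{t-s})_{t\in\mathcal T,s\in\mathbb Z}$ has operator norm at most $\sup|\varphi_j^d|\le C2^{j/2}$. The corresponding matrix for $a'$ has Hilbert--Schmidt norm at most $C|\mathcal T|^{1/2}$. Thus $\sum_{s,u}w_{su}^2\le C2^j/|\mathcal T|\to0$. By boundedness and orthogonality of martingale differences, the sums over $u<s$ and over $s<u$ each have mean square at most $C\sum_{s,u}w_{su}^2$. The diagonal part is
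\[
\sum_sa_sa_s'\,\av\,e_{t-s}\otimes e_{t-s}.
\]
Each average here tends to $\Sigma$ in $L^1$, uniformly in $s$ by stationarity. Since $\sum_s|a_sa_s'|\le C$, Lemma~\ref{lfilter}(i) completes the proof.

(ii) Set $H_T=0$ when its norm exceeds $C$, and write $a_s=a^d_{J,s}$. By \eqref{emart} and Lemma~\ref{lfilter}(i), it suffices to consider, for fixed $y_i\in\mathbb R^K$,
\[
\sum_{i=1}^n\sum_{|s|\le\ell}a_s\langle e_{t_i-s},H_T^*y_i\rangle .
\]
For large $T$ the $n$ windows are disjoint and lie after $T/2$. Arranged in time order, the summands form a martingale difference array. The Lindeberg condition holds because $\max_s|a_s|\to0$, $\sum_sa_s^2\le C$ and $\E\|e_0\|^2<\infty$.

For the conditional variances, put $\zeta_t=\E[e_t\otimes e_t\mid\mathcal F_{t-1}]-\Sigma$ and $w_s=a_s^21\{|s|\le\ell\}$. By Lemma~\ref{lfilter}(i), $\sum_sw_s\to\beta(d)$ and $\sum_s|w_s-w_{s-1}|\to0$. Averaging over $N$ shifts gives
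\[
\E\Big\|\sum_sw_s\zeta_{t_i-s}\Big\|_2\le C\,\E\Big\|\frac1N\sum_{t=1}^N\zeta_t\Big\|_2+CN\sum_s|w_s-w_{s-1}|.
\]
Let $T\to\infty$ and then $N\to\infty$; the left side tends to zero. The summed conditional variances therefore converge in probability to $\sum_iy_i'\Xi y_i$, and the martingale central limit theorem applies.
\end{proof}

\begin{lemma}\label{ldeflate}
Let Assumption~\ref{a1} or 1A hold, and let $k\le m$ with $q_k<\infty$. Put $\Pi=P_1+\dots+P_k$, $r=\rank\Pi$ and $\hat\Pi=\hat\Pi_r$. Then $\rank V_{J_3}\ge r$ w.p.a.1, and
\[
\|(I-\hat\Pi)P_i\|_2=O_p\big(2^{-J_3(d_i-d_{k+1})}\big)\quad(i\le k),\qquad
\|\hat\Pi-\Pi\|_2=O_p\big(2^{-J_3(d_k-d_{k+1})}\big).
\]
\end{lemma}

\begin{proof}
Put $j=J_3$ and $\zeta_t=\sum_{i\le k}2^{-jd_i}P_iW_{j,t}$. By Lemmas~\ref{lfilter} and~\ref{llimit}, $\av\zeta_t\otimes\zeta_t$ converges in probability to the operator with quadratic form
\[
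\sum_{i,l\le k}\beta(d_i,d_l)\langle\Sigma^{1/2}P_iv,\Sigma^{1/2}P_lv\rangle\ \ge\ c\sum_{i\le k}\|\Sigma^{1/2}P_iv\|^2 .
\]
The inequality holds because $(\beta(d_i,d_l))$ is the Gram matrix of the linearly independent functions $\gamma(|x|/2)(\ii x)^{-d_i}$. By Assumption~\ref{a1}(b), $\av\zeta_t\otimes\zeta_t\ge c\Pi$ w.p.a.1. This proves the rank claim, and gives the first inequality in
\begin{align*}
c\sum_{i\le k}4^{jd_i}\|(I-\hat\Pi)P_i\|_2^2
&\le\av\|(I-\hat\Pi)\Pi W_{j,t}\|^2\\
&\le2\av\|(I-\hat\Pi)W_{j,t}\|^2+2\av\|(I-\Pi)W_{j,t}\|^2\\
&\le4\av\|(I-\Pi)W_{j,t}\|^2=O_p(4^{jd_{k+1}}).
\end{align*}
The last inequality holds because $\hat\Pi$ minimizes the residual sum of squares among projections of rank $r$. Finally, $\|\hat\Pi-\Pi\|_2^2=2\|(I-\hat\Pi)\Pi\|_2^2$, since the ranks are equal.
\end{proof}

The last lemma concerns the operators $A_T$ and $B_T$. Define $S_T:\HH\to L^2[0,1]$ by $(S_Tv)(u)=\langle\bar Z_{\lceil Tu\rceil},v\rangle$. For $d>0$ consider the kernels
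\[
f^d_T(u,s)=T^{1-d}\pi_{\lceil Tu\rceil-\lceil Ts\rceil}(d),\qquad f^d(u,s)=(u-s)^{d-1}1\{s<u\}/\Gamma(d).
\]
We have $f_T^d\to f^d$ uniformly on $|u-s|\ge\epsilon$. On $|u-s|<\epsilon$ and for $T>1/\epsilon$, their row and column integrals are $O(\epsilon^d)$. If $d>1/2$, their squared $L^2$ norms there are $O(\epsilon^{2d-1})$. Hence the integral operators converge in norm, by Schur's test, and $f_T^d\to f^d$ in $L^2([0,1]^2)$ if $d>1/2$.

Let $F_T$ and $F$ be these operators for $d=\alpha$. The Riemann--Liouville operator $F$ is injective, $F\bar\BB=\tilde\BB$, and
\begin{equation}\label{eST}
A_T=T\,S_T^*S_T,\qquad B_T=T^{1+2\alpha}S_T^*F_T^*F_TS_T .
\end{equation}

\begin{lemma}\label{ldata}
Let $Z_t=\Delta_*^{-d}X_t$ with $X_t$ SRD.
\begin{enumerate}[(i)]
\item Let $d>1/2$, and let $v_1,\dots,v_q$ satisfy $\langle\Sigma v_i,v_l\rangle=1\{i=l\}$. Then $(T^{1/2-d}S_Tv_i)_{i\le q}$ converges in distribution in $L^2[0,1]^q$ to a $q$-dimensional version of $\BB_d-\int_0^1\BB_d$.
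\item Let the covariance of $X_t$ be positive definite on a finite-dimensional subspace $E$. Then, for some $c>0$, w.p.a.1 we have $\|S_Tv\|\ge c\|v\|$ for all $v\in E$.
\item If $d\le1/2$, then $\E\|S_T\|_2^2=O(\log T)$ and, for every fixed $R$,
\[
\sup\{\|FS_Tv\|:\|v\|\le R,\ \|S_Tv\|\le1\}\pto0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lbasic}(iii), applied to $X_t-e_t$, lets us replace $X_t$ by $e_t$. For $f\in L^2([0,1]^2)$ put $I_Tf(u)=T^{1/2}\int_0^1f(u,s)e_{\lceil Ts\rceil}ds$. Then $T^{1/2-d}\Delta_+^{-d}e_{\lceil Tu\rceil}=I_Tf_T^d(u)$, and
\[
\E\int_0^1\|I_Tf(u)\|^2du\le\tr\Sigma\iint f^2 .
\]
The analogous bound holds for Wiener integrals. Since $f_T^d\to f^d$ in $L^2$, it suffices to treat a fixed kernel that is constant on the cells of a finite grid. That case is the martingale central limit theorem. Demeaning is continuous on $L^2[0,1]$.

(ii) The filter defining $W_{j,t}$ has transfer function $\gamma_j+O(T^{-1})$, uniformly in $\lambda$ and $j\le J$. Moreover, $\sum_j2^{-j}\gamma_j^2\le C$. Apply Parseval's identity to the sequence $\langle\bar Z_t,v\rangle$, extended by zero. This gives the operator inequality
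\begin{equation}\label{ebessel}
\sum_{j\le J}2^{-j}V_j\le C\,S_T^*S_T .
\end{equation}
For fixed $j$, Lemma~\ref{lfilter}(iii) and the ergodic theorem give $V_j\pto4^{jd}\E[U^d_{j,t}\otimes U^d_{j,t}]$. By Lemma~\ref{lfilter}(ii), a finite sum of these limits is positive definite on $E$. This proves (ii).

(iii) Suppose first that $d<1/2$. By Lemma~\ref{lbasic}(ii), the difference between the truncated and untruncated series tends to zero in mean square as $t\to\infty$. We may thus take $Z_t$ stationary, with no spectral atom at zero. Then $\E\|S_T\|_2^2=O(1)$, and the sample mean tends to zero in mean square. Dominated convergence and \eqref{epartial} with $d=\alpha$ give $\E\|F_TS_T\|_2^2\to0$. Since $F_T\to F$, the claim follows.

Now let $d=1/2$. By \eqref{efejer} and \eqref{epartial}, $\E\|S_T\|_2^2\le C\int\min\{T,|\lambda|^{-1}\}d\sigma=O(\log T)$. We have
\[
\tilde Z_t=\Delta_+^{-1/2-\alpha}X_t-\pi_{t-1}(1+\alpha)\,T^{-1}\Delta_+^{-3/2}X_T .
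\]
Thus Lemma~\ref{lbasic}(iii) gives $\limsup_T\E\|F_TS_TQ\|_2^2\le C\tr Q\Sigma Q$ for every projection $Q$. Let $Q_\delta$ be the spectral projection of $\Sigma$ for $[0,\delta)$. For $v$ as in the supremum,
\[
\|F_TS_Tv\|\le\delta^{-1/2}\|F_TS_T\|\langle\Sigma v,v\rangle^{1/2}+R\|F_TS_TQ_\delta\| .
\]
Fix $N$, and keep only the scales $J-N<j\le J$ in \eqref{ebessel}. At each of them $2^{-j}V_j\pto\beta(1/2)\Sigma$, so $N\langle\Sigma v,v\rangle\le C+o_p(1)$ uniformly in these $v$. As $N$ is arbitrary, the first term above is uniformly $o_p(1)$. Finally let $\delta\to0$, so that $\tr Q_\delta\Sigma Q_\delta\to0$.
\end{proof}

\subsection*{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{pold}]
(i) Write $q=q_N$ and $Q=I-P$. Let $(\hat\mu_i,\hat v_i)$ be the eigenpairs of $S_T^*S_T$. We apply Lemma~\ref{ldata} to the two components of $Z_t$ separately.

The coordinates of $\bar\BB$ are independent Gaussian elements with infinite-dimensional support, so they are a.s.\ linearly independent. By Lemma~\ref{ldata}(i), the smallest singular value of $S_T$ on $\HH_N$ is of exact order $T^{d_N-1/2}$ in probability. Moreover, a Gram--Schmidt basis of $S_T\HH_N$ converges in distribution, and is therefore tight.

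Since $F$ is injective, $F^*$ has dense range. Given a compact subset of $L^2[0,1]$ and $\epsilon>0$, each of its elements $x$ thus satisfies $|\langle x,y\rangle|\le\epsilon+C_\epsilon\|Fy\|$ for all $\|y\|\le1$. With Lemma~\ref{ldata}(iii), this yields, for each fixed $R$,
\begin{equation}\label{eorth}
\sup\big\{|\langle x,S_Tv\rangle|:\ x\in S_T\HH_N,\ \|x\|=1,\ Pv=0,\ \|v\|\le R,\ \|S_Tv\|\le1\big\}\pto0 .
\end{equation}

Let $p\le\infty$ be the rank of the covariance of $QX_t$, and put $K'=\min\{K,q+p\}$. Then $\hat\mu_i=0$ for $K'<i\le K$. Choose a fixed subspace $E'\subset\ker P$ of dimension $K'-q$ on which this covariance is positive definite. By Lemma~\ref{ldata}(ii) and \eqref{eorth}, $S_T$ is bounded below by a constant on $\HH_N\oplus E'$ w.p.a.1. Hence $\hat\mu_{K'}\ge c$ w.p.a.1.

Let $E$ be the span of $\hat v_1,\dots,\hat v_{K'}$. By \eqref{eST}, the numbers $(T^{2\alpha}\hat\nu_j)^{-1}$, $j\le K'$, are the squared singular values of $F_T$ on $S_TE$. We split this space in two.

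Let $E_1$ be the span of $\hat v_1,\dots,\hat v_q$. If $v\in E_1$ and $\|S_Tv\|=1$, then
\[
\|S_Tv-S_TPv\|\le\|S_TQ\|\,\hat\mu_q^{-1/2}\pto0 .
\]
So the projections onto $S_TE_1$ and $S_T\HH_N$ differ by $o_p(1)$. Next choose $E_0\subset E\cap\ker P$ of dimension $K'-q$. Every unit vector of $S_TE_0$ equals $S_Tv$ with $Pv=0$ and $\|v\|\le\hat\mu_{K'}^{-1/2}$. By Lemma~\ref{ldata}(iii), $F$ has norm $o_p(1)$ on $S_TE_0$. By \eqref{eorth}, $S_TE_0$ is asymptotically orthogonal to $S_TE_1$.

Orthonormal bases of these two spaces therefore combine into a basis of $S_TE$ with Gram matrix $I+o_p(1)$. Up to $o_p(1)$, the singular values in question are those of $F$ on $S_T\HH_N$, followed by zeros. Lemma~\ref{ldata}(i) and the continuous mapping theorem finish the proof. The matrix $\int\tilde\BB\tilde\BB'$ is a.s.\ invertible because $F$ is injective.

(ii) If $d_N\le1/2$, let $X_t$ be Gaussian white noise on the line $\HH_N$. Lemma~\ref{ldata}(ii) and (iii) give $T^{2\alpha}\hat\nu_1\pto\infty$. If $d_S>1/2$, let $X_t$ be standard Gaussian white noise on a plane containing that line. By Lemma~\ref{ldata}(i), the range of $S_T$ is spanned by two independent functions whose normalized limits are a.s.\ linearly independent. Since $F$ is injective, $T^{2\alpha}\hat\nu_2=O_p(1)$.
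\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmain}]
In this proof write $P=P_k$, $d=d_k$, $L=L_T$, $\Pi=P_1+\dots+P_{k-1}$, $\hat\Pi=\hat\Pi_r$ and $\Omega=\beta(d)P\Sigma P$. Put
\[
\xi_{j,t}=PU^d_{j,t}+R_{j,t},\qquad R_{j,t}=\sum_{i>k}2^{-j(d-d_i)}P_iU^{d_i}_{j,t},\qquad M_j=\av\,\xi_{j,t}\otimes\xi_{j,t}.
\]
Let $\rho_j=4^{-j(d-d_{k+1})}$ if $d_{k+1}<d$, and $\rho_j=\varrho_j$ otherwise. Lemma~\ref{lfilter}(ii) gives $\E\|R_{j,t}\|^2\le C\rho_j$. The sequence $\rho_j$ is nonincreasing and $\sum_j\kappa_j\rho_j<\infty$. By \eqref{eweights} and dominated convergence,
\begin{equation}\label{eL}
\rho_j\to0,\qquad L\to\infty,\qquad L\rho_J\to0,\qquad L=O(T^\epsilon)\ \text{ for every }\epsilon>0 .
\end{equation}

\emph{Step 1: removing the higher levels.} We have
\[
\hat W_{j,t}=(I-\Pi)W_{j,t}+(\Pi-\hat\Pi)(I-\Pi)W_{j,t}+\sum_{i<k}(I-\hat\Pi)P_iW_{j,t}.
\]
If $k>1$, apply Lemma~\ref{ldeflate} with $k-1$. It gives $\|\hat\Pi-\Pi\|=O_p(T^{-c})$ and, for $i<k$,
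\[
\max_{j\le J}2^{j(d_i-d)}\|(I-\hat\Pi)P_i\|=O_p\big(2^{-(J_3-J)(d_i-d)}\big)=O_p(T^{-c}).
\]
The variables $2^{-jd_i}P_iW_{j,t}$ have bounded second moments, and there are $O(\log T)$ scales. Lemma~\ref{lfilter}(iii) therefore gives, for every $k$ and some $c>0$,
\begin{equation}\label{eapprox}
\max_{j\le J}\|4^{-jd}\hat V_j-M_j\|=O_p(T^{-c}),\qquad \|2^{-Jd}\hat W_{J,t_i}-\xi_{J,t_i}\|=O_p(T^{-c}).
\end{equation}

\emph{Step 2: the memory estimator.} By \eqref{eL}, \eqref{eapprox} and Lemma~\ref{llimit}(i), $4^{-jd}\hat V_j\pto\Omega\ne0$ for $j=J_1$ and $j=J$. Thus $(J-J_1)(\hat d-d)\pto0$, which is (i). In particular,
\begin{equation}\label{esand}
\epsilon_T:=\max_{j\le J}|4^{-j(\hat d-d)}-1|\pto0 .
\end{equation}

\emph{Step 3: the limit of $\hat A$.} Put $D=P+L^{1/2}(I-P)$ and $\Theta=\sum_{j\ge1}\kappa_j\E[R_{j,t}\otimes R_{j,t}]$. The operator $\Theta$ has finite trace, and its range is orthogonal to $\HH_1,\dots,\HH_k$. We claim that
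\begin{equation}\label{ekey}
D\hat AD\pto\Omega+\Theta .
\end{equation}
Let $A'$ be $\hat A$ with $d$ in place of $\hat d$. All summands are nonnegative, so $-\epsilon_TA'\le\hat A-A'\le\epsilon_TA'$. By \eqref{eL}--\eqref{esand}, it suffices to prove \eqref{ekey} with $L^{-1}\sum_{j\le J}\kappa_jM_j$ in place of $\hat A$.

We examine its blocks. The block on $\ran P$ tends to $\Omega$ by Lemma~\ref{llimit}(i), because any fixed set of scales has vanishing weight. The rescaled block on $\ker P$ is $\sum_{j\le J}\kappa_j\av R_{j,t}\otimes R_{j,t}$. Each term converges by the ergodic theorem, and has expected norm at most $C\kappa_j\rho_j$. This block thus tends to $\Theta$. For any $j_0$, the expected norm of each rescaled cross block is at most
\[
CL^{-1/2}\sum_{j\le J}\kappa_j\rho_j^{1/2}\le CL^{-1/2}\sum_{j\le j_0}\kappa_j+C\Big(\sum_{j>j_0}\kappa_j\rho_j\Big)^{1/2}.
\]
Letting $T\to\infty$ and then $j_0\to\infty$ proves \eqref{ekey}.

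Let $(\hat\mu_i,\hat v_i)$ be the eigenpairs of $\hat A$. Since $D^{-1}\to P$, and $\|D\|^2\le L$ for large $T$, \eqref{ekey} implies
\begin{equation}\label{econs}
\hat A\pto\Omega,\qquad\|P\hat A(I-P)\|=o_p(L^{-1/2}),\qquad L\hat\mu_i\ge\lambda_i(\Omega+\Theta)+o_p(1).
\end{equation}

\emph{Step 4: zero eigenvalues.} Let $p=\rank(\Omega+\Theta)=q_k+\rank\Theta$. We show that if $p<K$, then $\hat\mu_{p+1}=0$ w.p.a.1.

Put $\HH_0=\ran\Pi\oplus\HH_k\oplus\ran\Theta$, and let $v\perp\HH_0$. Then $\langle R_{j,t},v\rangle=0$ a.s.\ for all $j$. Suppose that $P_iv\ne0$ for some $i\le m$, and take the smallest such $i$, which exceeds $k$. By Lemma~\ref{lfilter}(ii), as $j\to\infty$,
\[
4^{j(d-d_i)}\E\langle R_{j,t},v\rangle^2\to\beta(d_i)\langle\Sigma P_iv,P_iv\rangle>0,
\]
a contradiction. Hence $v\in\ran P_{m+1}$ and $\langle U^{d_{m+1}}_{j,t},v\rangle=0$ for all $j$. The same lemma gives $\langle X_t,v\rangle=0$ a.s.

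By separability, all differences $Z_s-Z_t$ lie a.s.\ in $\HH_0$, which has dimension $r+p$. Since $\rank V_{J_3}\ge r$ w.p.a.1, we also have $\ran\hat\Pi\subset\HH_0$ w.p.a.1. All the $\hat W_{j,t}$ then lie in a space of dimension $p$, as required.

\emph{Step 5: standardization.} Let $G$ be the map of Definition~\ref{dvr} for $\hat A$, and put $H=GD^{-1}$. We claim that
\begin{equation}\label{eH}
\|H\|\le C\ \text{ w.p.a.1},\qquad H\Omega H^*=G\Omega G^*\pto\diag(I_q,0).
\end{equation}
For $i\le q$ we have $\hat\mu_i\pto\lambda_i(\Omega)>0$. The corresponding rows of $G$ and $H$ are bounded. Since $\hat A\pto\Omega$, the leading $q\times q$ block of $G\Omega G^*$ tends to $I_q$. The rows with $i>p$ vanish w.p.a.1 by Step 4.

There remain the rows with $q<i\le\min\{K,p\}$. They occur only if $q=q_k<\infty$, and then $\hat\mu_i\pto0$. The eigenvalue equation gives
\[
(P\hat AP-\hat\mu_i)P\hat v_i=-P\hat A(I-P)\hat v_i .
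\]
On $\HH_k$ the operator on the left converges to the invertible operator $\Omega$. By \eqref{econs}, $\|P\hat v_i\|=o_p(L^{-1/2})$, while $L\hat\mu_i\ge c$ w.p.a.1. The $i$-th row of $H$ is
\[
\hat\mu_i^{-1/2}P\hat v_i+(L\hat\mu_i)^{-1/2}(I-P)\hat v_i .
\]
Its first term is $o_p(1)$. Its second term is bounded and is annihilated by $\Omega$. This proves \eqref{eH}.

\emph{Step 6: the variance ratios.} The numbers $1/\hat\nu_j$ are the eigenvalues of $H(D\hat B_nD)H^*$. If $n=\infty$, then \eqref{eL}--\eqref{esand} and Lemma~\ref{llimit}(i) give $D\hat B_\infty D\pto\Omega$. The result follows from \eqref{eH}.

If $n<\infty$, then \eqref{eL}--\eqref{esand} give
\[
2^{-J\hat d}D\hat W_{J,t_i}=PU^d_{J,t_i}+o_p(1).
\]
The operator $H$ is a function of differences of the first $\lfloor T/2\rfloor$ observations, so it is $\mathcal F_{\lfloor T/2\rfloor}$-measurable. Lemma~\ref{llimit}(ii) with $H_T=HP$ yields
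\[
H(D\hat B_nD)H^*\dto\diag(n^{-1}\mathcal W_{q,n},\,0).
\]
As $n\ge q$, the matrix $\mathcal W_{q,n}$ is a.s.\ invertible. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ctest}]
The eigenvalues of $\mathcal W_{K,n}$ have joint density on $(0,\infty)^K$ proportional to
\[
\prod_ix_i^{(n-K-1)/2}e^{-x_i/2}\prod_{i<l}|x_i-x_l|;
\]
see \cite[Section 3.2]{Muirhead}. For $n=K+1$, shifting every $x_i$ by $x$ gives the classical identity $\mathbb P(\lambda_K(\mathcal W_{K,n})>x)=e^{-Kx/2}$. Thus $K\lambda_K(\mathcal W_{K,K+1})$ has the $\chi_2^2$ law. Now apply Proposition~\ref{pmain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cest}]
Suppose inductively that the estimated $r$ is correct w.p.a.1. By Proposition~\ref{pmain}, the largest of $K+1$ ratios tends to one for each $K<q_k$, and diverges for $K=q_k<\infty$. Hence $\hat q_k\pto q_k$. The rate is given by Lemma~\ref{ldeflate}.
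\end{proof}

\begin{proof}[Proof of Corollary~\ref{cold}]
By \eqref{eST}, the reciprocal ratios are the squared singular values of $\beta(\hat d)^{1/2}T^{1/2-\hat d}F_TS_TG^*$. By Proposition~\ref{pmain}(i) we may replace $\hat d$ by $d_N$. Lemmas~\ref{lbasic}(iii) and~\ref{ldata}(iii) give $T^{1/2-d_N}\|S_T(I-P)\|=O_p(T^{-c})$. Since $\|G\|=O_p(L_T^{1/2})$, we may replace $G^*$ by $PG^*$.

Let $\Sigma_N$ be $P\Sigma P$ restricted to $\HH_N$. The operator becomes
\[
\big(T^{1/2-d_N}F_TS_T\Sigma_N^{-1/2}\big)\big(\Omega^{1/2}G^*\big).
\]
By \eqref{eH}, the second factor is within $o_p(1)$ of a map that sends the first $q_N$ coordinates isometrically onto $\HH_N$ and annihilates the rest. By Lemma~\ref{ldata}(i), the Gram matrix of the first factor converges in distribution to $\int_0^1\tilde\BB\tilde\BB'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdrift}]
We follow the proof of Proposition~\ref{pmain}, with $Q=I-P$,
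\[
R_{j,t}=2^{-jb_T}QU^{d_N-b_T}_{j,t},\qquad \rho_j=4^{-jb_T},\qquad D=P+(b_TJ)^{1/2}Q .
\]
We have $b_TJ\to\infty$, $b_TJ=O(\log T)$, $\rho_{J_1}\to0$ and $b_TJ\rho_J\to0$. Steps 1 and 2 are unchanged, since the lemmas they use are locally uniform in the memory parameter.

In Step 3, the block of $D(J^{-1}\sum_{j\le J}M_j)D$ on $\ran P$ still tends to $\Omega$. The cross blocks have expected norm at most
\[
C(b_T/J)^{1/2}\sum_j2^{-jb_T}=O\big((b_TJ)^{-1/2}\big).
\]
The remaining block is
\[
\sum_{j\le J}b_T4^{-jb_T}\,Q\big(\av U^{d_N-b_T}_{j,t}\otimes U^{d_N-b_T}_{j,t}\big)Q .
\]
Its weights sum to $1/\log4+o(1)$, and any fixed set of scales has vanishing weight. By Lemma~\ref{llimit}(i), \eqref{ekey} holds with $\Theta=\beta(d_N)Q\Sigma Q/\log4$. By hypothesis $p\ge K$, so Step 4 is not needed. The relations \eqref{econs} and Steps 5 and 6 hold with $b_TJ$ in place of $L$.
\end{proof}

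\begin{proof}[Proof of Proposition~\ref{plower}]
The operator $\Delta_+^{-d}$ is invertible on $\mathbb R^T$, and the first $K-1$ coordinates are independent of the last. Total variation distances can therefore be computed from the laws of $(\Delta_+^bx_t)_{t\le T}$.

For $\psi\ne0$, the covariance matrix of $(x_t)_{t\le T}$ is positive definite and is continuous in $(\psi_j)\in\ell^2$. So $\psi\mapsto\E_{\psi,0}\phi_T$ is $\ell^2$-continuous away from zero, for each $T$. Also, Young's inequality and $\sqrt{j+l}\le\sqrt j+\sqrt l$ give $\|\psi\chi\|_{\mathcal A}\le\|\psi\|_{\mathcal A}\|\chi\|_{\mathcal A}$.

(i) Let $\mathcal U\subset\mathcal A$ consist of the series with no zero on the unit circle. It is open. It is dense because polynomials are dense, and a small dilation moves the zeros of a nonzero polynomial off the circle. For each $l\ge1$, the relatively closed sets
\[
\mathcal C_{l,N}=\{\psi\in\mathcal U:\E_{\psi,0}\phi_T\le\eta+1/l\ \text{ for all }T\ge N\},\qquad N\ge1,
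\]
cover $\mathcal U$. By Baire's theorem, the union $\mathcal O_l$ of their interiors is dense and open. Fix $\psi$ in the dense $G_\delta$ set $\bigcap_l\mathcal O_l$.

Let $0<b\le c/\log T$ with $c\le1$, and put $\theta=1-1/T$ and $\psi^{b,T}(z)=(1-\theta z)^b\psi(z)$. For $T\ge3$ we have $|\pi_s(-b)|\le b/s$ for $s\ge1$, so
\[
\|(1-\theta z)^b-1\|_{\mathcal A}\le b\log T+b(\log T)^{1/2}\le2c .
\]
Given $l$, choose $N$ such that $\psi$ is interior to $\mathcal C_{l,N}$. If $c$ is small enough, then every $\psi^{b,T}$ lies in $\mathcal C_{l,N}$. Thus $\E_{\psi^{b,T},0}\phi_T\le\eta+1/l$ for large $T$.

It remains to compare $(\psi,b)$ with $(\psi^{b,T},0)$. Write the two Gaussian vectors
\[
\Big(\sum_{s<t}\pi_s(-b)x_{t-s}\Big)_{t\le T},\qquad\Big(\sum_{s\ge0}\pi_s(-b)\theta^sx_{t-s}\Big)_{t\le T}
\]
as linear images of $(\epsilon_{K,s})_{s\in\mathbb Z}$ under matrices $M_1$ and $M_2$. Then $\|M_i\|\le2\|\psi\|_{\mathcal A}$. Since $1-\theta^s\le s/T$,
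\[
\|M_1-M_2\|_2^2\le\|\psi\|_{\mathcal A}^2\sum_{t=1}^T\Big(\frac{tb^2}{T^2}+\frac{2b^2}t\Big)\le Cb^2\log T\to0 .
\]
On $\mathbb R^T$ we have $\|\Delta_+^{-b}\|\le\sum_{s<T}\pi_s(b)\le e^{b(1+\log T)}\le C$. Because $\psi\in\mathcal U$, the eigenvalues of $M_1M_1^*$ are bounded away from zero. Hence the eigenvalues $1+\tau_i$ of $(M_1M_1^*)^{-1}M_2M_2^*$ satisfy $\sum_i\tau_i^2\to0$. The Kullback--Leibler divergence $\frac12\sum_i\{\tau_i-\log(1+\tau_i)\}$ tends to zero, uniformly in $b$. By Pinsker's inequality, so does the total variation distance. As $l$ is arbitrary, (i) follows.

(ii) Let $\mathcal A_0=\{\psi:\psi(1)=0\}$, a closed subspace of $\mathcal A$. If the claim fails, the relatively closed sets
\[
\{\psi\in\mathcal A_0\setminus\{0\}:\E_{\psi,0}\phi_T\ge\eta+1/l\ \text{ for all }T\ge l\},\qquad l\ge1,
\]
cover $\mathcal A_0\setminus\{0\}$. By Baire's theorem, one of them contains a ball of $\mathcal A_0$, with center $\psi_0$ and radius $3\delta$, say.

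For $0<\theta<1$ put $\chi_\theta(z)=(1-\theta)/(1-\theta z)$. Then $\chi_\theta(1)=1$ and $\|\chi_\theta\|_{\mathcal A}\le3/2$, so $\psi_0+\delta(1-\chi_\theta)$ lies in the ball. As $\theta\uparrow1$, this series converges in $\ell^2$ to $\psi_0+\delta$. Hence $\E_{\psi_0+\delta,0}\phi_T\ge\eta+1/l$ for all $T\ge l$. Since $(\psi_0+\delta)(1)=\delta\ne0$, this contradicts the assumption on the level.
\end{proof}

\end{document}
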